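\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\begin{center}
{\large\bf Global classical solutions with large undamped vorticity\\
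for the quasi-neutral two-fluid system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
We study the two-fluid plasma model in the plane, in the quasi-neutral regime
with inertialess electrons, when friction acts on the electrons alone. The
Shizuta-Kawashima condition then fails, because the ion vorticity is transported
without damping. We prove that initial data of arbitrary size in $H^3(\R^2)$
generate global classical solutions as soon as the Mach number is small. No
irrotationality, symmetry or preparation of the data is required. At any fixed
Mach number, small data give global solutions. The sound waves decay
exponentially down to a level which vanishes with the Mach number, and the
electron velocity tends to zero, although no time-uniform $H^3$ estimate holds.
The proof rests on an energy for three material derivatives, weighted by the
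direction of propagation, which needs only the maximum norm of the vorticity.
\end{abstract}

\section{Introduction}
Let a plasma be composed of electrons and of one kind of ions, with charges
$q_e=-1$, $q_i=1$, masses $m_a$, densities $n_a$ and velocities $u_a$ $(a=e,i)$,
and let $\Phi$ be the electric potential. In scaled variables its motion is
governed by the Euler-Poisson two-fluid system (see \cite{MRS})
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\partial_tn_a+\dv(n_au_a)=0,\\[1mm]
m_an_a(\partial_tu_a+u_a\cdot\nabla u_a)+\e^{-2}\nabla p_a(n_a)
=-q_an_a\nabla\Phi-\nu_an_au_a,\\[1mm]
\lambda^2\Delta\Phi=n_e-n_i.
\end{array}\right.
\end{equation}
Here $\e$ is the Mach number, $\lambda$ is the Debye length, and
$\nu_a=m_a/\tau_a$, where $\tau_a\in(0,\infty]$ is the relaxation time. We make
the two classical approximations $\lambda=0$ and $m_e=0$, and put $m_i=1$,
$\nu_e=\nu>0$, $\nu_i=\kappa\in[0,1]$. Then $n_e=n_i=n$, the electrons obey
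Ohm's law, and
\begin{equation}\label{QN}
\left\{\begin{array}{l}
\partial_tn+\dv(nu_i)=0,\qquad \dv\big(n(u_i-u_e)\big)=0,\\[1mm]
\partial_tu_i+u_i\cdot\nabla u_i+\e^{-2}n^{-1}\nabla p_i(n)
=-\nabla\Phi-\kappa u_i,\\[1mm]
\nu u_e=\nabla\Phi-\e^{-2}n^{-1}\nabla p_e(n)
\end{array}\right.
\end{equation}
for $(t,x)\in[0,\infty)\times\R^2$. The pressures are smooth, and $p=p_e+p_i$
satisfies $p'>0$ and $p'(1)=1$. We prescribe
\begin{equation}\label{data}
(n,u_i)|_{t=0}=(n_0,u_{i0}).
\end{equation}
The gradient field $u_e\in L^2$ is determined by $(n,u_i)$ at each time. The case
of interest is that of \textit{collisionless ions}, $\kappa=0$.

\subsection{Known results}
When both fluids are damped, small solutions of (\ref{EP}) are well understood.
Li and Yang \cite{LY} obtained global existence and decay in $\R^3$, and Peng and
Xu \cite{PX} constructed global solutions in critical Besov spaces. Xu and
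Kawashima \cite{XK} showed that the system has the dissipative structure of
balance laws satisfying the Shizuta-Kawashima condition \cite{SK,Yo}, and they
deduced the optimal decay rates.

A long-standing question is how much of this theory survives when that condition
fails. We refer to Zeng \cite{Ze}, Beauchard and Zuazua \cite{BZ}, and Bianchini
and Natalini \cite{BN}. In several dimensions, Qu and Wang \cite{QW} treated
small data when the undamped eigenvector does not depend on the direction of
propagation. This covers an entropy mode but excludes a vorticity mode. For
(\ref{EP}) with one undamped fluid, the global results known to us assume that
this fluid is irrotational; see Choi, Tang and Zou \cite{CTZ} and the periodic
result quoted there. The dispersive theory without friction \cite{G,GIP,IP} makes
the same kind of assumption. With vorticity, Ionescu and Lie \cite{IL} and Sun
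\cite{Su} obtained lifespans inversely proportional to its size.

Planar incompressible flows are globally regular \cite{Yu}, so one may hope for
more in $\R^2$. However, for $\nu=\kappa=0$ the pair $(n,u_i)$ solves the
compressible Euler equations, which form singularities at arbitrarily small Mach
number \cite{Al}. The incompressible limit \cite{Uk,DH,HS} gives existence up to
times of order $\log\log(1/\e)$. That argument stops at a finite time also for
$\nu>0$, since the Sobolev norms of the limit flow may grow. Global existence at
low Mach number is known for viscous fluids \cite{HL}, where the vorticity is
dissipated. The closest result in spirit is due to Ars\'enio and Houamed
\cite{AH}. They coupled planar \textit{incompressible} Yudovich flows to the
damped Maxwell equations with a large speed of light. There the waves solve a
semilinear system. In (\ref{QN}) they are quasilinear, and their principal part
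contains the vortical velocity.

\subsection{Reformulation and main results}
Let $\Q=\nabla\Delta^{-1}\dv$, and let $\Q_n$ be the orthogonal projection onto
gradient fields in $L^2(n\,dx)$. Thus $v=\Q_nu$ means that $\curl v=0$ and
$\dv(n(u-v))=0$. We pass to the acoustic time scale by writing $n$ for
$n(\e t,x)$ and setting
$$
(u,v)(t,x)=\e(u_i,u_e)(\e t,x),\qquad
\sigma=\int_1^n\frac{\sqrt{p'(r)}}{r}\,dr,\qquad c=c(\sigma)=\sqrt{p'(n)}.
$$
With $D=\partial_t+u\cdot\nabla$ and $U=(\sigma,u)$, the elimination of $\Phi$
turns (\ref{QN}) into
\begin{equation}\label{S}
\left\{\begin{array}{l}
D\sigma+c\dv u=0,\\[1mm]
Du+c\nabla\sigma=-\e(\nu v+\kappa u),\qquad v=\Q_nu.
\end{array}\right.
\end{equation}
At the frequency $\xi$, the linearized system has the characteristic equation
$$
\big(z^2+\e(\nu+\kappa)z+|\xi|^2\big)(z+\e\kappa)=0.
$$
The first factor describes sound and has the Shizuta-Kawashima structure. The
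second describes the vorticity $\omega=\curl u$ and gives no dissipation if
$\kappa=0$. In that case $D(\omega/n)=0$ holds for the nonlinear system as well.

The resulting difficulty is the following. Derivatives of $\omega$ may grow
without bound. Uniformly in time we therefore know $\nabla u$ only in $BMO$,
whereas hyperbolic energy estimates require it in $L^\infty$. To avoid
derivatives of $\omega$ we differentiate only with $D$, in the spirit of Chemin
\cite{Ch} and Lindblad \cite{Lin}. The part of the energy of $D^3U$ which travels
in the direction $N$ then changes at the rate $-7S$, where
$S=\partial_ju^kN_jN_k$. This rate has no uniform bound, and for large data it
exceeds the friction from the start.

However, along a sound ray $S$ is to first order the derivative of $u\cdot N/c$.
This is the Doppler effect, familiar from the conservation of wave action
\cite{BG}. We exploit it through a modified energy (compare \cite{HITW}) in two
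steps. First, an exact local conservation law removes the cubic strain term,
which is what allows large vorticity. Quartic terms containing $\nabla u$ remain,
and they are still unbounded. We then cancel these, and all higher ones, by a
weight $(X^0+X'\cdot N)^7$. The vector $X$ is obtained by composing Lorentz
boosts along the heat flow of $u/c$, a construction modelled on Tao's caloric
gauge \cite{Ta}. What is left of $\nabla u$ afterwards is its antisymmetric part,
which is bounded.

Our results are stated in the original variables.

\begin{thm}\label{thm1}
For all $M,\nu>0$ there are $\e_0,C>0$, depending only on $M,\nu$ and $p$, with
the following property. Let $0<\e\leq\e_0$ and $0\leq\kappa\leq1$, let $s\geq3$
be an integer, and let $(n_0-1,u_{i0})\in H^s(\R^2)$ satisfy
\begin{equation}\label{M}
\big\|\big(\e^{-1}(n_0-1),u_{i0}\big)\big\|_{H^3}\leq M.
\end{equation}
Then (\ref{QN})-(\ref{data}) has a unique global classical solution
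$$(n-1,u_i,u_e)\in\mathcal{C}([0,\infty);H^s)\cap\mathcal{C}^1([0,\infty);H^{s-1}).$$
For all $t\geq0$ it satisfies $1/2\leq n\leq2$ and
\begin{gather}
\big\|\big(\e^{-1}(n-1),u_i,u_e,\curl u_i\big)(t)\big\|_{L^2\cap L^\infty}\leq C,
\label{r1}\\
\big\|\big(\e^{-1}(n-1),u_i\big)(t)\big\|_{H^3}\leq\exp(Ce^{Ct}).\label{r2}
\end{gather}
\end{thm}

\begin{thm}\label{thm2}
The solution of Theorem \ref{thm1} satisfies
\begin{gather}
\big\|\big(\e^{-1}\nabla n,\dv u_i\big)(t)\big\|_{L^2\cap L^\infty}
\leq C\big(e^{-\nu t/12}+\e^{1/6}\big),\label{r3}\\
\lim_{t\to\infty}\big(\|u_e(t)\|_{H^1\cap W^{1,\infty}}
+\|\partial_tn(t)\|_{L^2\cap L^\infty}\big)=0.\label{r4}
\end{gather}
If $\kappa=0$, the norms of $n^{-1}\curl u_i$ in $L^q(n\,dx)$,
$2\leq q\leq\infty$, are constant in time.
\end{thm}

A change of the length scale gives the small data result.

\begin{cor}\label{cor1}
For all $\e,\nu>0$ there is $\delta_0>0$ such that (\ref{QN})-(\ref{data}) has a
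unique global classical solution whenever $0\leq\kappa\leq1$ and
$\|(n_0-1,u_{i0})\|_{H^3}\leq\delta_0$.
\end{cor}

The dissipative theory is built on a time-uniform bound for a Sobolev or Besov
norm which controls the Lipschitz norm. Here the $H^3$ bound is false even for
small data.

\begin{prop}\label{prop1}
In Corollary \ref{cor1}, let $\kappa=0$ and $0<\delta\leq\delta_0$. There is
$c_0>0$ such that, for all large $t$,
$$
\sup\big\{\|(n-1,u_i)(t)\|_{H^3}:\ \|(n_0-1,u_{i0})\|_{H^3}\leq\delta\big\}\geq c_0t^2.
$$
\end{prop}

\begin{rem}
We know of no earlier global regularity theorem, even for small data, for an
inviscid compressible flow without symmetry around a constant non-vacuum state
whose vorticity is non-zero and merely transported. In Theorem \ref{thm1} the
friction $\nu$ may be arbitrarily weak compared with the vorticity, and $\e_0$ is
uniform as $\tau_i\to\infty$.
\end{rem}

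\begin{rem}
The results concern (\ref{QN}), and we do not prove them for $\lambda>0$ or
$m_e>0$. Quasi-neutrality is essential to the proof. For $\lambda>0$ the friction
reaches the ions only through a lower order coupling, and the damping rate of ion
waves tends to zero at high frequency (see \cite{CTZ} for cold ions).
\end{rem}

Sect.~\ref{sec2} contains the local theory and a calculus for Riesz transforms.
In Sect.~\ref{sec3} we reduce all estimates to an $L^2$ bound for $D^3U$. This
bound and the main results are proved in Sect.~\ref{sec4}. The inequalities
quoted from the literature are collected in the Appendix (Sect.~\ref{sec5}).

\section{Preliminary}\label{sec2}
Repeated indices are summed, $\langle\phi,\psi\rangle=\int\phi\bar\psi\,dx$ and
$\Lambda=(-\Delta)^{1/2}$. We use the algebra $\X=H^1\cap W^{1,8}$, which embeds
into the space $C^{3/4}$ of bounded H\"older functions, and the norm
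$$
\|\gamma\|_*=\|\gamma\|_{BMO}+\sup_x\int_{|y-x|<1}|\gamma(y)|\,dy.
$$
The matrix $A$ has entries $A_{jk}=\partial_ju^k$, so that
$A^\top F=F\cdot\nabla u$. We shall often use
$$
D\partial_j\phi=\partial_jD\phi-\partial_ju^k\partial_k\phi,\qquad
\frac{d}{dt}\int\phi\,dx=\int(D\phi+\phi\dv u)\,dx.
$$

\begin{prop}\label{local}
Let $s\geq3$ be an integer, $U_0\in H^s$ and $\inf n_0>0$. Then (\ref{S}) has a
unique local solution in $\mathcal{C}H^s\cap\mathcal{C}^1H^{s-1}$. It continues as
long as $\|U\|_{H^3}$, $n$ and $1/n$ stay bounded, and under such bounds it is a
Lipschitz function of the data in the $L^2$ norm. If $1/2\leq n\leq2$ and
$\|(\nabla n,u,v)\|_{L^\infty}\leq1$, then
\begin{equation}\label{Hs}
\frac{d}{dt}\|U\|_{H^s}\leq C_s\big(\e+\|\nabla U\|_{L^\infty}\big)\|U\|_{H^s}.
\end{equation}
\end{prop}
\begin{proof}
Since $\langle\partial^\alpha(n(u-v)),\partial^\alpha v\rangle=0$, we have
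$$\|\partial^\alpha v\|_{L^2}\leq
C\big(\|\partial^\alpha u\|_{L^2}+\|[\partial^\alpha,n](u-v)\|_{L^2}\big).$$
Moser's commutator inequality and induction on $|\alpha|$ give
$$\|v\|_{H^s}\leq C_s\big(\|u\|_{H^s}+\|u-v\|_{L^\infty}\|n-1\|_{H^s}\big),$$
where $C_s$ depends on $\|(n,1/n,\nabla n)\|_{L^\infty}$. By interpolation of
$\|v\|_{L^\infty}$ between $L^2$ and $H^3$, the map $U\mapsto v$ is bounded on
bounded sets of $H^s$. Moreover
$$\|\Q_nu-\Q_{n'}u'\|_{L^2}\leq
C\big(\|u-u'\|_{L^2}+\|u-v\|_{L^\infty}\|n-n'\|_{L^2}\big).$$
Thus (\ref{S}) is symmetric hyperbolic with a tame source of order zero, and the
classical iteration and energy estimates \cite[Chapter 2]{Ma} apply.
\end{proof}

For data in $H^\infty$ the solution is smooth in $t$ with values in $H^\infty$.

\begin{lem}\label{cons}
Let $\Pi''(n)=p'(n)/n$ and $\Pi(1)=\Pi'(1)=0$. Solutions of (\ref{S}) satisfy
\begin{gather}
\frac{d}{dt}\int\Big(\frac12n|u|^2+\Pi(n)\Big)dx
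=-\e\int n\big(\nu|v|^2+\kappa|u|^2\big)dx,\label{en}\\
\curl Du=-\e\kappa\omega,\qquad D(\omega/n)=-\e\kappa\,\omega/n.\label{vor}
\end{gather}
The operator $D+A$ preserves the condition $\curl F=0$, and $D-A^\top$ preserves
the condition $\dv(nF)=0$.
\end{lem}
\begin{proof}
For (\ref{en}) use $\int nu\cdot v=\int n|v|^2$. For (\ref{vor}) note that
$c\nabla\sigma$ and $v$ are gradients. The last assertions follow from the
identities
$$(D+A)F=\partial_tF+\nabla(u\cdot F)\ \ \text{if }\curl F=0,\qquad
\dv\big(n(D-A^\top)F\big)=nD\big(n^{-1}\dv(nF)\big).\qedhere$$
\end{proof}

Let $R_j$ be the Fourier multiplier with symbol $N_j=\xi_j/|\xi|$. It is
self-adjoint, it maps real functions to purely imaginary ones, and $R_jR_j=1$,
$\partial_j=\ii\Lambda R_j$. By a \textit{symbol} we mean a polynomial
$w=\sum w_\alpha(t,x)N^\alpha$ with real coefficients, and we put
$\Op(w)=\sum w_\alpha R^\alpha$. Norms of a symbol are the norms of its
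coefficients. Only symbols of degree at most nine will occur. Define
\begin{equation}\label{SV}
S=\partial_ju^kN_jN_k,\qquad
\cV=\big(SN_l-\partial_lu^kN_k\big)\frac{\partial}{\partial N_l}.
\end{equation}
On functions of $\xi/|\xi|$, $\cV$ is the vector field
$-\partial_ju^k\xi_k\partial_{\xi_j}$. In particular $N_l\cV N_l=0$ for $|N|=1$.

\begin{lem}\label{comm}
Let $P$ be a real polynomial and $\gamma,u\in H^\infty$. In the operator norm of
$L^2$,
\begin{itemize}
\item[(i)] $\|[P(R),\gamma]\|\leq C\|\gamma\|_{BMO}$;
\item[(ii)] $\|\ii[\Lambda,\gamma]-\partial_j\gamma\,R_j\|\leq C\|\nabla\gamma\|_{BMO}$;
\item[(iii)] $\|[P(R),\gamma]\Lambda\|\leq C\|\nabla\gamma\|_{L^\infty}$;
\item[(iv)] $\|[u\cdot\nabla,P(R)]-\Op(\cV P)\|\leq C\|\nabla u\|_{BMO}$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (i) and (ii) are contained in Lemma \ref{A4}. Part (iii) follows from that
lemma and $[P,\gamma]\Lambda=[P\Lambda,\gamma]-P[\Lambda,\gamma]$. For (iv) write
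$[u\cdot\nabla,P]=-[\partial_kP,u^k]+P\circ\dv u$. By Lemma \ref{A4} with
$m=\ii\xi_kP$, the first term equals $\Op(\cV P)-(\dv u)P$ up to an admissible
error. It remains to apply (i) to $[P,\dv u]$.
\end{proof}

\section{The estimates for material derivatives}\label{sec3}
Until the proofs of the main theorems, $U$ is a solution on $[0,T_*]$ with data
in $H^\infty$ satisfying (\ref{M}). We assume that on $[0,T_*]$
\begin{equation}\label{boot}
\cN(t):=\|(U,DU)\|_{\X}+\|D^2U\|_{H^1}+\|D^3U\|_{L^2}\leq K\e.
\end{equation}
Constants $C_0$ depend only on $M,\nu,p$. Constants $C$ may also depend on $K$,
and $\e$ is small in terms of all of them. No constant depends on $T_*$. For
$q<\infty$ we write $\phi=O_q(r)$ if $\|\phi\|_{L^2\cap L^q}\leq Cr$, and we write
$\phi=O_\infty(r)$ if $\|\phi\|_{L^\infty}\leq Cr$. Set
$$
\cT(t)=\|D^3U\|_{L^2},\qquad \cA(t)=\|(DU,\nabla\sigma,\dv u)\|_{L^\infty}.
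$$

\begin{prop}\label{ell}
One has $\cN(0)\leq C_0\e$. Under the assumption (\ref{boot}),
\begin{gather}
\cN\leq C_0(\e+\cT)+C\e^2,\label{e1}\\
\|(DU,\nabla\sigma,\dv u)\|_{\X}\leq C\e\,(\cT/\e+\e)^{1/3},\label{e2}\\
\|\nabla D^2U\|_{L^2}\leq C(\cT+\e^2),\qquad
\|(D^2U,\nabla DU)\|_{L^4}^2\leq C(\cA\cT+\e^3),\label{e3}\\
\|U(t)\|_{H^3}\leq\e\exp(Ce^{C\e t}).\label{e4}
\end{gather}
\end{prop}
\begin{proof}
The relation $v=\Q_nu$ is equivalent to
\begin{equation}\label{neu}
v=\Q u+\Q\big((n-1)(u-v)\big).
\end{equation}
At $t=0$ we have $\|U\|_{H^3}\leq C_0\e$. Differentiating (\ref{S}) and
(\ref{neu}) in time and using the Sobolev product laws, we obtain successively
$\|\partial_t^k(U,v)(0)\|_{H^{3-k}}\leq C_0\e$ for $k\leq3$. Hence
$\|D^kU(0)\|_{H^{3-k}}\leq C_0\e$ and $\cN(0)\leq C_0\e$. Now assume (\ref{boot}).

\medskip
\underline{\textit{(a) First bounds}}

Since $\|n-1\|_{\X}\leq C\e$, we have $1/2\leq n\leq2$, and Lemma \ref{cons} gives
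\begin{equation}\label{b1}
\|U\|_{L^2}+\|\omega\|_{L^2\cap L^\infty}\leq C_0\e.
\end{equation}
By (\ref{neu}) and a Neumann series, $\Q_n-\Q$ has norm at most $C\e$ on $\X$ and
on $L^2\cap L^q$ for $2\leq q\leq8$. From (\ref{S}) and Lemma \ref{A1} we get
\begin{equation}\label{b2}
\|(v,\nabla\sigma,\dv u)\|_{\X}+\cA+\|\nabla u\|_{*}
+\|\nabla u\|_{L^2\cap L^{16}}\leq C\e,
\end{equation}
and also $\|\nabla U\|_{L^\infty}\leq C\e\log(e+\|U\|_{H^3}/\e)$. Inserting the
latter into (\ref{Hs}) proves (\ref{e4}).

\medskip
\underline{\textit{(b) Products}}

For $k=1,2,3$, a \textit{factor of order $k$} is a component of $D^kU$ or of
$\nabla D^{k-1}U$. By (\ref{boot}) and (\ref{b2}), factors of order $1,2,3$ are
$O_{16}(\e)$, $O_8(\e)$, $O_2(\e)$, respectively. A \textit{monomial} is a smooth
function of $\sigma$ times at least two factors, and its order is the sum of their
orders. H\"older's inequality shows that
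\begin{equation}\label{mon}
\begin{array}{l}
\text{monomials of order 2 are $O_8(\e^2)$, and those of order 3 are $O_4(\e^2)$;}\\[1mm]
\text{monomials of order 4 with at least three factors are $O_2(\e^3)$.}
\end{array}
\end{equation}
If $\phi$ is a component of $U$ and $1\leq k\leq3$, induction gives
\begin{equation}\label{Dk}
D^k\partial_j\phi=\partial_jD^k\phi
-\sum_{l=0}^{k-1}\binom{k}{l}\partial_jD^{k-1-l}u^m\,\partial_mD^l\phi+\cdots,
\end{equation}
where the dots are monomials of order $k+1$ with at least three factors.

\medskip
\underline{\textit{(c) The electron velocity}}

Let $(q_1,q_2,q_3)=(8,4,2)$. We claim that
\begin{equation}\label{Dv}
D^kv=\Q D^ku+O_{q_k}(\e^2),\qquad k=1,2,3.
\end{equation}
Put $F=(D+A)^kv$ and $\tilde F=(D-A^\top)^k(u-v)$. By Lemma \ref{cons},
$\curl F=0$ and $\dv(n\tilde F)=0$, that is, $F=\Q_n(F+\tilde F)$. The differences
$F-D^kv$ and $\tilde F-D^k(u-v)$ are sums of terms $\pi D^l(u,v)$ with $l<k$, where
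$\pi$ is a factor or a monomial of order $k-l$. Thus $\pi=O_{q_{k-l}}(\e)$. Moreover
$(u,v)=O_\infty(\e)$, and $D^l(u,v)=O_{q_l}(\e)$ for $1\leq l<k$ by induction. Both
differences are therefore $O_{q_k}(\e^2)$, and (\ref{Dv}) follows from the bound on
$\Q_n-\Q$.

\medskip
\underline{\textit{(d) The differentiated system}}

By (\ref{S}), (\ref{vor}) and (\ref{mon})-(\ref{Dv}), for $k=1,2$,
\begin{equation}\label{Sk}
\big(D^{k+1}\sigma+c\dv D^ku,\ \ D^{k+1}u+c\nabla D^k\sigma,\ \ \curl D^ku\big)
=O_{q_k}(\e^2).
\end{equation}
For the last entry with $k=2$, note that $\curl D^2u$ differs from
$D\curl Du=\e\kappa(\dv u+\e\kappa)\omega$ by monomials of order 3. Let
$LU=-(\dv u,\nabla\sigma)$. Since $c-1=O_\infty(\e)$, we obtain
\begin{equation}\label{L}
DU=LU+O_8(\e^2),\qquad D^2U=LDU+O_8(\e^2),
\end{equation}
and Lemma \ref{A1} gives, for $2\leq q\leq8$,
\begin{equation}\label{dc}
\|\nabla DU\|_{L^q}\leq C_0\|D^2U\|_{L^q}+C\e^2,\qquad
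\|\nabla D^2U\|_{L^2}\leq C_0\cT+C\e^2.
\end{equation}
Multiply the second equation of (\ref{L}) by $|D^2U|^2D^2U$ and integrate by parts:
$$
\|D^2U\|_{L^4}^4\leq C\cA\|\nabla D^2U\|_{L^2}\|D^2U\|_{L^4}^2+C\e^2\|D^2U\|_{L^4}^3.
$$
Together with (\ref{dc}) and $\|D^2U\|_{L^4}\leq C\e$, this proves (\ref{e3}).

\medskip
\underline{\textit{(e) Low and high frequencies}}

Let $0<r\leq1$. On $|\xi|\leq r$ we use (\ref{L}) and (\ref{b1}), and on $|\xi|>r$
we use the gradient. This yields
$$
\|D^kU\|_{L^2}\leq C_0r^k\e+C\e^2+r^{-1}\|\nabla D^kU\|_{L^2},\qquad k=1,2.
$$
Apply this first with $k=2$ and then with $k=1$. By (\ref{dc}) and
$H^1\hookrightarrow L^8$,
$$
\|DU\|_{\X}+\|D^2U\|_{H^1}\leq C_0(r\e+r^{-2}\cT)+Cr^{-2}\e^2.
$$
By (\ref{S}) the same bound holds for $\|(\nabla\sigma,\dv u)\|_{\X}$. The choice
$r=1$, with (\ref{b1}) and Lemma \ref{A1}, gives (\ref{e1}). The choice
$r^3=\min\{1,\cT/\e+\e\}$ gives (\ref{e2}), because $\cT\leq K\e$.
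\end{proof}

\section{Direction-weighted energy approaches}\label{sec4}
It remains to control $\cT$. We shall prove the following a priori estimate.

\begin{prop}\label{apr}
There are $K$ and $\e_0$, depending only on $M,\nu,p$, such that for
$\e\leq\e_0$ one has $\cN(0)\leq K\e/2$, and (\ref{boot}) implies
\begin{equation}\label{ap}
\cN(t)\leq K\e/2,\qquad \cT(t)^2\leq C\e^2\big(e^{-\e\nu t/2}+\e\big)
\qquad(0\leq t\leq T_*).
\end{equation}
\end{prop}

Its source is an energy inequality in which $\|\nabla u\|_{L^\infty}$ does not
appear. Set
$$\mu=\nu+\kappa,\qquad \Theta=\cA\cT^2+\e^4.$$

\begin{prop}\label{key}
Under the assumption (\ref{boot}) there is a function $\cE(t)$ such that
\begin{equation}\label{ke}
|\cE-\cT^2|\leq C\e^3,\qquad \frac{d}{dt}\cE+\e\mu\cT^2\leq C\Theta.
\end{equation}
\end{prop}

We build $\cE$ in six lemmas. The top order unknowns are
$$
a=D^3\sigma,\qquad b=D^3u-\tfrac12D^2u\cdot\nabla u,\qquad
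\beta=R_jb_j,\qquad W=a+\beta,
$$
together with $G_j=R_j\beta=(\Q b)_j$ and $Z_{jk}=R_jR_ka$. The function $\beta$ is
purely imaginary, while $a,b,G,Z$ are real. All of them are $O_2(\cT+\e^2)$, and
hence $O_2(\e)$. The coefficient $1/2$ is chosen so that the strain acts on $a$
and on $b$ with the same coefficient $7/2$. We denote by $\cR$ any function which
is $O_2(\cA\cT+\e^3)$.

\begin{lem}[The top order system]\label{top}
One has
\begin{gather}
b=G+O_4(\e^2),\qquad \dv(cD^2u)=-a+O_4(\e^2),\label{t0}\\
Da+c\dv b=-\tfrac72\,\partial_ju^kZ_{jk}+\cR,\label{t1}\\
Db+c\nabla a=-\big(3A+\tfrac12A^\top\big)b-\e\mu b+\cR.\label{t2}
\end{gather}
\end{lem}
\begin{proof}
By (\ref{mon}) and (\ref{Sk}), the following hold up to errors $O_4(\e^2)$:
$$
b=D^3u=-c\nabla D^2\sigma=-\nabla(cD^2\sigma),\qquad
\dv(cD^2u)=-a,\qquad \curl(cD^2u)=0.
$$
Since Riesz transforms are bounded on $L^2\cap L^4$, this gives (\ref{t0}) and
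\begin{equation}\label{t3}
c\nabla D^2\sigma=-b+O_4(\e^2),\qquad c\,\partial_kD^2u^j=-Z_{jk}+O_4(\e^2).
\end{equation}
By (\ref{e3}) and (\ref{mon}), a monomial of order 4 is of type $\cR$ unless its
factors are an entry of $\nabla u$ and a factor of order 3. The product of $\dv u$
and a factor of order 3 is also of type $\cR$. Now apply $D^3$ to (\ref{S}). All
terms in which a derivative falls on $c$ are of type $\cR$, so (\ref{Dk}) gives
\begin{align*}
Da+c\dv D^3u&=4c\,\partial_ju^k\partial_kD^2u^j+\cR,\\
D^4u+c\nabla a&=3cA\nabla D^2\sigma-\e D^3(\nu v+\kappa u)+\cR.
\end{align*}
Using $\dv u=-c^{-1}D\sigma$, we find in the same way
$$
\dv(D^2u\cdot\nabla u)=\partial_ju^k\partial_kD^2u^j+\cR,\qquad
D(D^2u\cdot\nabla u)=A^\top D^3u+\cR.
$$
Moreover $D^3v=b+O_2(\e^2)$ by (\ref{Dv}) and (\ref{t0}). Since
$\nabla u\,O_4(\e^2)=O_2(\e^3)$, the substitution of (\ref{t3}) proves
(\ref{t1})-(\ref{t2}).
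\end{proof}

\begin{lem}[The dissipation]\label{E0}
Let
$$
\cE_0=\int\big(a^2+|b|^2+\e\mu\,D^2u\cdot b\big)dx,\qquad
\cI=\int\partial_ju^k\big(aZ_{jk}+G_jG_k\big)dx.
$$
Then $\cE_0=\cT^2+O(\e^3)$ and $\cE_0'+\e\mu\cT^2=-7\cI+O(\Theta)$.
\end{lem}
\begin{proof}
We have $\|a\|_{L^2}^2+\|b\|_{L^2}^2=\cT^2+O(\e^3)$, which gives the first claim.
Multiply (\ref{t1})-(\ref{t2}) by $2(a,b)$ and integrate. The terms containing
$\nabla c$, $\dv u$ or $\cR$ are $O(\Theta)$. By (\ref{t0}), replacing $b$ by $G$ in
the strain term costs $O(\e^4)$. Hence
$$
\frac{d}{dt}\int(a^2+|b|^2)\,dx=-7\cI-2\e\mu\|b\|_{L^2}^2+O(\Theta).
$$
The last term of $\cE_0$ is the usual compensating function. Since
$\nabla u\,D^2u=O_2(\e^2)$, it follows from (\ref{t2}) and (\ref{t0}) that
$$
\frac{d}{dt}\int D^2u\cdot b\,dx=\int\big(D^3u\cdot b+a\dv(cD^2u)\big)dx+O(\e^3)
=\|b\|_{L^2}^2-\|a\|_{L^2}^2+O(\e^3).
$$
Multiply this identity by $\e\mu$ and add it to the previous one.
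\end{proof}

The integral $\cI$ is not controlled by (\ref{boot}). To cancel it we need the
equations for the Riesz transforms of $a$ and $\beta$. They will only be used
against coefficients of size $\e$, so errors $O_2(\e^2)$ are acceptable.

\begin{lem}[Riesz transforms of the unknowns]\label{Rz}
Let $P$ be a real polynomial, and let $(\phi,\psi)$ be $(a,\beta)$, $(\beta,a)$ or
$(W,W)$. Then
\begin{equation}\label{rz}
DP(R)\phi+\ii c\Lambda P(R)\psi
=\Op\big((\cV-\tfrac72S)P\big)\phi+O_2(\e^2).
\end{equation}
\end{lem}
\begin{proof}
First let $P=1$. For $\phi=a$ the claim is (\ref{t1}), since
$\dv b=\ii\Lambda\beta$. Next,
$$D\beta=R_lDb_l+[u\cdot\nabla,R_l]b_l.$$
By (\ref{t0}), $b_l=R_l\beta+O_4(\e^2)$. Hence Lemma \ref{comm} (iv), (iii), (i) and
(\ref{b2}) give, up to errors $O_2(\e^2)$,
\begin{gather*}
[u\cdot\nabla,R_l]b_l=\Op(N_l\cV N_l)\beta=0,\qquad
R_l(c\,\partial_la)=\ii c\Lambda a,\\
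R_l\big((3A+\tfrac12A^\top)b\big)_l
=\big(3\partial_lu^k+\tfrac12\partial_ku^l\big)R_lR_k\beta=\tfrac72\Op(S)\beta.
\end{gather*}
So (\ref{t2}) gives the claim for $\phi=\beta$, and addition gives it for $\phi=W$.
For general $P$, apply $P(R)$ and commute it with $u\cdot\nabla$, $c$ and $\nabla u$ by
the same three parts of Lemma \ref{comm}.
\end{proof}

Put $f=u/c$. By (\ref{boot}), (\ref{b2}) and Lemma \ref{A2},
\begin{equation}\label{f}
\|f\|_{\X}+\|\partial_tf\|_{L^8}+\|\nabla f\|_*\leq C\e,\qquad
Df=O_\infty(\cA),\qquad c\nabla f=\nabla u+O_\infty(\e^2).
\end{equation}
For a symbol $w$ we define $\cQ[w]=\mathrm{Re}\,\langle\Op(w)W,W\rangle$. Clearly
\begin{equation}\label{Qb}
|\cQ[w]|\leq C\|w\|_{L^\infty}(\cT^2+\e^4).
\end{equation}

\begin{lem}[The cubic correction]\label{E1}
Let $\cE_1=\int f^k(aG_k+Z_{jk}G_j)\,dx$. Then $\cE_1=O(\e^3)$ and
$$
\cE_1'=\cI+\cQ[\Gamma]+O(\Theta),\qquad\text{where }\ \Gamma=(\cV-7S)(f\cdot N).
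$$
\end{lem}
\begin{proof}
The first claim follows from (\ref{f}). Write
$\cE_1=\sum\langle f^kP(R)a,\tilde P(R)\beta\rangle$, where $(P,\tilde P)$ runs over
the pairs $(1,N_k)$ and $(N_jN_k,N_j)$. We differentiate and use (\ref{rz}). The
terms with $Df+f\dv u$ and the errors $O_2(\e^2)$ contribute $O(\Theta)$.

The terms with $\Lambda$ can be computed exactly. Indeed
$\ii\Lambda\beta=\dv G$, $\ii\Lambda R_ka=\partial_ka=\partial_jZ_{jk}$ and
$\ii\Lambda R_jR_k\beta=\partial_jG_k$. Since $cf=u$, their sum is
$$
-\int u^k\big(G_k\dv G+a\,\partial_jZ_{jk}+G_j\partial_jG_k+Z_{jk}\partial_ja\big)dx
=-\int u^k\partial_j\big(G_jG_k+aZ_{jk}\big)dx=\cI.
$$

The remaining terms are
$$
\sum\Big(\big\langle f^k\Op((\cV-\tfrac72S)P)a,\tilde P(R)\beta\big\rangle
+\big\langle f^kP(R)a,\Op((\cV-\tfrac72S)\tilde P)\beta\big\rangle\Big).
$$
Their coefficients are products $f^k\partial_ju^l$, whose $BMO$ norm is $O(\e^2)$ by
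Lemma \ref{A2}. By Lemma \ref{comm} (i) we may move all Riesz transforms onto $a$
at the cost of $O(\e^4)$. Since $\cV$ is a derivation and
$\sum f^kP\tilde P=2f\cdot N$ for $|N|=1$, the result is
$2\langle\Op(\Gamma)a,\beta\rangle$.

Finally, $\Gamma$ is odd in $N$. Hence $\langle\Op(\Gamma)a,a\rangle$ and
$\langle\Op(\Gamma)\beta,\beta\rangle$ are purely imaginary. The two mixed products
are real, and they agree up to $O(\e^4)$ by Lemma \ref{comm} (i). Therefore
$2\langle\Op(\Gamma)a,\beta\rangle=\cQ[\Gamma]+O(\e^4)$.
\end{proof}

The symbol $\Gamma$ is quadratic in $u$, but it still has no uniform bound. The
next lemma removes it. Let
$$\cH=D+cN\cdot\nabla+\cV-7S,$$
where $D$ and $\nabla$ act on the coefficients of a symbol.

\begin{lem}[The weight]\label{wt}
There is a symbol $w$ of degree seven, with coefficients in
$\mathcal{C}^1([0,T_*];H^\infty)$, such that
\begin{gather}
\|w\|_{L^\infty}+\|\nabla w\|_*\leq C\e^2,\qquad \|w\|_{C^{3/4}}\leq C\e,\label{w1}\\
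\cH w+7\Gamma=O_\infty(\cA+\e^2).\label{w2}
\end{gather}
\end{lem}
\begin{proof}
For $\eta\in\R^2$ and $X=(X^0,X')\in\R\times\R^2$, define the infinitesimal boost
$B(\eta)X=(\eta\cdot X',X^0\eta)$. Let $e_0=(1,0,0)$ and
$B_\tau=B(e^{\tau\Delta}f)$. For each $(t,x)$ we solve the linear ordinary
differential equation
$$
\partial_\tau X_\tau=(\partial_\tau B_\tau)X_\tau\quad(0\leq\tau\leq1),\qquad
X_1=e_0+B_1e_0,
$$
and we set $X=X_\tau|_{\tau=0}$. Like $f$, the field $X-e_0$ is smooth in $t$ with
values in $H^\infty$.

Let $\partial$ be one of $\partial_t,\partial_1,\partial_2$. By (\ref{f}) and the
$L^8$-$L^\infty$ estimates for the heat kernel,
$$
|\partial B_\tau|\leq C\e\tau^{-1/8},\qquad
|\partial_\tau B_\tau|=|\Delta B_\tau|\leq C\e\tau^{-5/8}.
$$
Gronwall's inequality gives first $X_\tau=e_0+O_\infty(\e)$, and the equation then
gives $X_\tau=e_0+B_\tau e_0+O_\infty(\e^2)$. The vector
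$Y_\tau=\partial X_\tau-(\partial B_\tau)X_\tau$ satisfies
$$
\partial_\tau Y_\tau=(\partial_\tau B_\tau)Y_\tau
+[\partial_\tau B_\tau,\partial B_\tau]X_\tau,\qquad
Y_1=-(\partial B_1)B_1e_0=O_\infty(\e^2).
$$
The commutator is bounded by $C\e^2\tau^{-3/4}$, which is integrable. Hence
$Y_0=O_\infty(\e^2)$, and we have shown that
\begin{equation}\label{X}
X=(1,f)+O_\infty(\e^2),\qquad
\partial X=\big(X'\cdot\partial f,\ X^0\partial f\big)+O_\infty(\e^2).
\end{equation}
In particular $\|X-e_0\|_{C^{3/4}}\leq C\e$ by Morrey's inequality. Define
$$
\ell=X^0+X'\cdot N,\qquad w=\ell^7-1-7f\cdot N.
$$
Then $w=O_\infty(\e^2)$, $\|w\|_{C^{3/4}}\leq C\e$, and
$$
\partial_jw=7\big(\ell^6(X'+X^0N)-N\big)\cdot\partial_jf+O_\infty(\e^2).
$$
The expression in the outer brackets vanishes for $X=e_0$, so it is $O(\e)$ in
$C^{3/4}$. Thus (\ref{w1}) follows from (\ref{f}) and Lemma \ref{A2}.

By (\ref{X}), (\ref{f}) and (\ref{SV}), we have $D\ell=O_\infty(\cA+\e^2)$ and
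$$
cN\cdot\nabla\ell=X^0S+N_jX^k\partial_ju^k+O_\infty(\e^2),\qquad
(\cV-S)\ell=-X^0S-N_jX^k\partial_ku^j.
$$
In the sum of these two expressions the strain cancels. What remains is
$N_jX^k(\partial_ju^k-\partial_ku^j)$, which is bounded by $C|X'||\omega|\leq C\e^2$.
Therefore
$$
\cH\ell^7=7\ell^6\big(D+cN\cdot\nabla+\cV-S\big)\ell=O_\infty(\cA+\e^2).
$$
On the other hand, $\cH1=-7S$, and (\ref{f}) gives
$\cH(f\cdot N)=S+\Gamma+O_\infty(\cA+\e^2)$. Subtracting these, we obtain (\ref{w2}).
\end{proof}

\begin{lem}[The higher order correction]\label{E2}
One has $\cQ[w]=O(\e^4)$ and $\frac{d}{dt}\cQ[w]=\cQ[\cH w]+O(\e^4)$.
\end{lem}
\begin{proof}
The first claim follows from (\ref{Qb}). Let $\gamma(t,x)P(N)$ be a term of $w$, and
write $P$ for $P(R)$. By (\ref{rz}),
\begin{align*}
\frac{d}{dt}\langle\gamma PW,W\rangle
={}&\langle(D\gamma)PW,W\rangle+\langle\ii[\Lambda,c\gamma]PW,W\rangle\\
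&+\langle\gamma\Op((\cV-\tfrac72S)P)W,W\rangle
-\tfrac72\langle\gamma PW,\Op(S)W\rangle+O(\e^4).
\end{align*}
By (\ref{w1}) and Lemma \ref{A2}, both $\nabla(c\gamma)$ and $\gamma\nabla u$ are
$O(\e^2)$ in $BMO$. Hence, up to $O(\e^4)$, the second term equals
$\langle c\,\partial_j\gamma\,R_jPW,W\rangle$ by Lemma \ref{comm} (ii), and the fourth
equals $-\frac72\langle\gamma\Op(SP)W,W\rangle$ by Lemma \ref{comm} (i). Sum over the
terms of $w$ and take real parts.
\end{proof}

\noindent\textbf{\textit{The proofs of Propositions \ref{apr}-\ref{key}.}}
Set $\cE=\cE_0+7\cE_1+\cQ[w]$. By Lemmas \ref{E0}, \ref{E1} and \ref{E2}, we have
$\cE=\cT^2+O(\e^3)$ and
$$
\cE'+\e\mu\cT^2=\cQ[\cH w+7\Gamma]+O(\Theta).
$$
By (\ref{w2}) and (\ref{Qb}) the right side is $O(\Theta)$. This proves Proposition
\ref{key}.

For Proposition \ref{apr}, take $C_0$ from Proposition \ref{ell} and fix
$$y_0=C_0^2+1,\qquad K=2C_0\big(1+\sqrt{2y_0+1}\big)+2.$$
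Let $y=\e^{-2}\cE+C\e$, with $C$ so large that $y\geq\e^{-2}\cT^2+\e$. For small $\e$
we have $y(0)\leq y_0$. By (\ref{ke}) and (\ref{e2}), there is $C_1$ such that
\begin{equation}\label{y}
y'+\e\nu y\leq C_1\cA y+C_1\e^2,\qquad \cA\leq C_1\e y^{1/6}.
\end{equation}
Choose $\delta$ with $C_1^2\delta^{1/6}=\nu/2$, and then $T>0$ with
$2y_0e^{-\nu T}\leq\delta/4$. Neither number depends on $\e$.

\medskip
\underline{\textit{Case 1} ($t\leq T/\e$)}

Here we use dispersion, as in \cite{Uk,DH}. By (\ref{e4}),
$\|U\|_{H^3}\leq C_T\e$. Hence $V=\sigma+R_ju^j$ satisfies
$\|\partial_tV+\ii\Lambda V\|_{H^1}\leq C_T\e^2$. Lemma \ref{A3} and Duhamel's formula
give $\|V\|_{L^6(0,t;L^\infty)}\leq C_T\e$. Since $\sigma=\mathrm{Re}\,V$ and
$\dv u=-\Lambda\,\mathrm{Im}\,V$, it follows from (\ref{S}) and Lemma \ref{A3} that
$$\cA\leq C_T\e^{1/2}\|V\|_{L^\infty}^{1/2}+C\e^2.$$
By H\"older's inequality in time,
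$$
\int_0^t\cA\,dt'\leq C_T\,\e\,(T/\e)^{11/12}+CT\e\leq C_T\e^{1/12}.
$$
For small $\e$ this is less than $C_1^{-1}\log2$, and (\ref{y}) yields
$y(t)\leq2y_0e^{-\e\nu t}+2C_1\e/\nu$.

\medskip
\underline{\textit{Case 2} ($t>T/\e$)}

If $2C_1\e/\nu\leq\delta/4$, then $y(T/\e)\leq\delta/2$ by Case 1. As long as
$y\leq\delta$, we have $C_1\cA\leq\e\nu/2$, and so $y'+\e\nu y/2\leq C_1\e^2$. This keeps
$y$ below $3\delta/4$. By continuity the last differential inequality holds up to $T_*$.

\medskip
In both cases $y(t)\leq2y_0e^{-\e\nu t/2}+4C_1\e/\nu$. This gives the second bound in
(\ref{ap}), and also $\cT\leq\e\sqrt{2y_0+1}$ for small $\e$. The first bound now
follows from (\ref{e1}) and the choice of $K$.\hfill$\square$

\medskip
\noindent\textbf{\textit{The proofs of Theorems \ref{thm1}-\ref{thm2}.}}
First let the data be in $H^\infty$. By Proposition \ref{apr} and the continuity of
$\cN$, (\ref{boot}) holds on the whole interval of existence. Then (\ref{e4}) and
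Proposition \ref{local} show that the solution is global. In the original variables,
(\ref{r1}) follows from (\ref{boot}), (\ref{b1}) and (\ref{b2}), and (\ref{r2}) follows
from (\ref{e4}). The estimate (\ref{r3}) follows from (\ref{e2}) and (\ref{ap}).

We also record three bounds for $v$ on $[0,\infty)$. By (\ref{en}), $v$ is bounded in
$L^2(0,\infty;L^2)$. By (\ref{Dv}), $\partial_tv=Dv-u\cdot\nabla v$ is bounded in
$L^\infty(0,\infty;L^2)$. Finally, $\curl v=0$, and
$\dv v=\dv u+(u-v)\cdot\nabla\log n$ is bounded in $\X$ by (\ref{b2}). So $v$ is bounded
in $L^\infty(0,\infty;H^2\cap W^{2,8})$.

General data are approximated by convolution with a probability kernel, which
preserves (\ref{M}). By (\ref{e4}) and the $L^2$ stability in Proposition
\ref{local}, the approximate solutions converge to the local solution on compact
subintervals of its lifespan. That solution inherits all the above bounds and is
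therefore global.

The first two bounds for $v$ imply $\|v(t)\|_{L^2}\to0$. Interpolation with the third
gives $v\to0$ in $H^1\cap W^{1,\infty}$. Since $\partial_tn=-\dv(nv)$, we obtain
(\ref{r4}). The last statement of Theorem \ref{thm2} follows from (\ref{vor}) and the
continuity equation.\hfill$\square$

\medskip
\noindent\textbf{\textit{The proof of Corollary \ref{cor1}.}}
If $(n,u_i,u_e,\Phi)$ solves (\ref{QN}), then
$(n,r^{-1}u_i,r^{-1}u_e,r^{-2}\Phi)(t,rx)$ solves it with the same $\nu,\kappa$ and with
Mach number $r\e$. Choose $r$ so that $r\e$ is the number $\e_0$ which belongs to
$M=1$. The rescaled data satisfy (\ref{M}) when $\delta_0$ is small.\hfill$\square$

\medskip
\noindent\textbf{\textit{The proof of Proposition \ref{prop1}.}}
We adapt Koch's argument \cite{Ko} for incompressible flows. Let
$0\neq\Omega\in C_c^\infty(0,\infty)$ be small, and define
$$
\bar u=\Omega(|x|)x^\perp,\qquad \Pi'(\bar n)=-\e^2\int_{|x|}^\infty r\,\Omega(r)^2dr.
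$$
This is a stationary solution of (\ref{QN}) with $u_e=0$. Take a small
$\chi\in C_c^\infty(\R^2)$ with $\chi\,\Omega'(|x|)\not\equiv0$. For $k\geq1$, the data
$\big(\bar n,\ \bar u+k^{-4}\nabla^\perp(\chi\sin kx_1)\big)$ then lie in the ball of
radius $\delta$. Let $(n_k,u_k)$ be the corresponding solutions, and fix $t$.

On $[0,t]$ these solutions are bounded in $H^3$, and they converge in $L^2$ to the
stationary one as $k\to\infty$. The inverse flow maps $\Psi_k$ satisfy
$(\partial_t+u_k\cdot\nabla)(\Psi_k-x)=-u_k$. Hence $\Psi_k-x$ is bounded in $H^3$, and
it converges to $\Psi-x$ in $L^2$, and thus in $H^2\cap W^{1,\infty}$. Here $\Psi(x)$ is
the rotation of $x$ by the angle $-t\,\Omega(|x|)$. By (\ref{vor}),
$$
\theta_k:=n_k^{-1}\curl u_k=(\bar\theta+\zeta_k)\circ\Psi_k,\qquad
\bar\theta=\bar n^{-1}\curl\bar u,\qquad
\zeta_k=k^{-4}\bar n^{-1}\Delta(\chi\sin kx_1).
$$
Since $\bar\theta$ is radial, $\bar\theta\circ\Psi_k\to\bar\theta$ in $H^2$. Moreover
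$\partial_1^2\zeta_k=\bar n^{-1}\chi\sin kx_1+O(1/k)$, and all other derivatives of
$\zeta_k$ of order at most two are $O(1/k)$. The chain rule, the change of variables
$y=\Psi_k(x)$ and the Riemann-Lebesgue lemma give
$$
\lim_{k\to\infty}\|\nabla^2(\theta_k(t)-\bar\theta)\|_{L^2}^2
=\frac12\int\Big(\frac{\chi}{\bar n}\circ\Psi\Big)^2|\nabla\Psi^1|^4dx.
$$
The map $\Psi$ preserves area and $|x|$, and
$|\nabla\Psi^1|\geq t|\Omega'||\Psi^2|-1$. So for large $t$ the right side is at least a
positive multiple of $t^4$. On the other hand, (\ref{r1}) and Moser's inequality give
$\|\theta_k\|_{H^2}\leq C\|(n_k-1,u_k)\|_{H^3}$, with $C$ independent of $k$ and $t$.
\hfill$\square$

\section{Appendix}\label{sec5}
The following known inequalities on $\R^2$ were used above. The first lemma
consists of the Calder\'on-Zygmund estimates and the logarithmic inequality of
Beale-Kato-Majda type; see \cite{St,BCD}.

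\begin{lem}\label{A1}
Let $F\in H^3$ be a vector field. Then
$\|\nabla F\|_{L^q}\leq C_q\|(\dv F,\curl F)\|_{L^q}$ for $2\leq q<\infty$. If
$\|(\dv F,\curl F)\|_{L^2\cap L^\infty}\leq r$, then
$$\|\nabla F\|_*\leq Cr,\qquad
\|\nabla F\|_{L^\infty}\leq Cr\log\big(e+\|F\|_{H^3}/r\big).$$
\end{lem}

\begin{lem}\label{A2}
One has $\|\phi\gamma\|_*\leq C\|\phi\|_{C^{3/4}}\|\gamma\|_*$.
\end{lem}
Indeed, the mean of $\gamma$ on a ball of radius $r\leq1$ is at most
$C(1+|\log r|)\|\gamma\|_*$, while the oscillation of $\phi$ on that ball is at most
$Cr^{3/4}\|\phi\|_{C^{3/4}}$. On larger balls the mean of $|\gamma|$ is at most
$C\|\gamma\|_*$.

\begin{lem}\label{A3}
One has
$$\|e^{-\ii t\Lambda}\phi\|_{L^6(\R;L^\infty)}\leq C\|\phi\|_{H^1},\qquad
\|(\nabla\phi,\Lambda\phi)\|_{L^\infty}\leq C\|\phi\|_{L^\infty}^{1/2}\|\phi\|_{H^3}^{1/2}.$$
\end{lem}
Both follow by summation over homogeneous dyadic blocks $\phi_j$. The Strichartz
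estimate \cite[Chapter 8]{BCD} bounds the first norm of $\phi_j$ by
$C2^{5j/6}\|\phi_j\|_{L^2}$. Bernstein's inequality bounds the second by
$C\min\{2^j\|\phi\|_{L^\infty},2^{-j}\|\phi\|_{H^3}\}$.

\begin{lem}\label{A4}
Let $m$ be smooth on $\R^2\setminus\{0\}$, let $T_m$ be the Fourier multiplier with
symbol $m$, and let $\gamma,\phi\in H^\infty$. If $m$ is homogeneous of degree zero, then
$$\|[T_m,\gamma]\phi\|_{L^2}\leq C\|\gamma\|_{BMO}\|\phi\|_{L^2}.$$
If $m$ is homogeneous of degree one, then
$$\big\|[T_m,\gamma]\phi+\ii\,\partial_j\gamma\,T_{\partial_{\xi_j}m}\phi\big\|_{L^2}
\leq C\|\nabla\gamma\|_{BMO}\|\phi\|_{L^2}.$$
\end{lem}
The first inequality is the theorem of Coifman, Rochberg and Weiss \cite{CRW}. The
second goes back to Cohen \cite{Co}. In this form it is the case $s=s_2=1$, $s_1=0$,
$p=2$ of the fractional Leibniz rule of Li \cite{Li} (Theorem 1.2\,(2) and its
corollary for homogeneous multipliers), combined with
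$\|\Lambda\gamma\|_{BMO}\leq C\|\nabla\gamma\|_{BMO}$. It extends from Schwartz functions
to $H^\infty$ by density.

\begin{thebibliography}{99}\small
\bibitem{Al} S. Alinhac, Temps de vie des solutions r\'eguli\`eres des \'equations
d'Euler compressibles axisym\'etriques en dimension deux, Invent. Math. 111 (1993).
\bibitem{AH} D. Ars\'enio and H. Houamed, Damped Strichartz estimates and the
incompressible Euler-Maxwell system, arXiv:2204.04277.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier Analysis and Nonlinear
Partial Differential Equations, Springer, 2011.
\bibitem{BZ} K. Beauchard and E. Zuazua, Large time asymptotics for partially
dissipative hyperbolic systems, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{BN} R. Bianchini and R. Natalini, Nonresonant bilinear forms for partially
dissipative hyperbolic systems violating the Shizuta-Kawashima condition,
arXiv:1906.02767.
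\bibitem{BG} F. P. Bretherton and C. J. R. Garrett, Wavetrains in inhomogeneous moving
media, Proc. Roy. Soc. A 302 (1968).
\bibitem{Ch} J.-Y. Chemin, R\'egularit\'e de la trajectoire des particules d'un fluide
parfait incompressible remplissant l'espace, J. Math. Pures Appl. 71 (1992).
\bibitem{CTZ} Y.-P. Choi, H. Tang and W. Zou, Global existence and time decay for a
bipolar Euler-Poisson system with one pressureless and undamped fluid,
arXiv:2609.10959.
\bibitem{Co} J. Cohen, A sharp estimate for a multilinear singular integral in
$\R^n$, Indiana Univ. Math. J. 30 (1981).
\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy
spaces in several variables, Ann. of Math. 103 (1976).
\bibitem{DH} A. Dutrifoy and T. Hmidi, The incompressible limit of solutions of the
two-dimensional compressible Euler system with degenerating initial data, Comm. Pure
Appl. Math. 57 (2004).
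\bibitem{G} Y. Guo, Smooth irrotational flows in the large to the Euler-Poisson system
in $\R^{3+1}$, Comm. Math. Phys. 195 (1998).
\bibitem{GIP} Y. Guo, A. D. Ionescu and B. Pausader, Global solutions of the
Euler-Maxwell two-fluid system in 3D, Ann. of Math. 183 (2016).
\bibitem{HL} T. Hagstrom and J. Lorenz, All-time existence of classical solutions for
slightly compressible flows, SIAM J. Math. Anal. 29 (1998).
\bibitem{HS} T. Hmidi and S. Sulaiman, Incompressible limit for the 2D isentropic Euler
system with critical initial data, arXiv:1203.3871.
\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Long time solutions for
a Burgers-Hilbert equation via a modified energy method, Proc. Amer. Math. Soc. 143
(2015).
\bibitem{IL} A. D. Ionescu and V. Lie, Long term regularity of the one-fluid
Euler-Maxwell system in 3D with vorticity, arXiv:1611.03756.
\bibitem{IP} A. D. Ionescu and B. Pausader, The Euler-Poisson system in 2D: global
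stability of the constant equilibrium solution, arXiv:1110.0798.
\bibitem{Ko} H. Koch, Transport and instability for perfect fluids, Math. Ann. 323
(2002).
\bibitem{Li} D. Li, On Kato-Ponce and fractional Leibniz, Rev. Mat. Iberoam. 35 (2019);
arXiv:1609.01780.
\bibitem{LY} Y. Li and X. Yang, Global existence and asymptotic behavior of the
solutions to the three-dimensional bipolar Euler-Poisson systems, J. Differential
Equations 252 (2012).
\bibitem{Lin} H. Lindblad, Well posedness for the motion of a compressible liquid with
free surface boundary, Comm. Math. Phys. 260 (2005).
\bibitem{Ma} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in
Several Space Variables, Springer, 1984.
\bibitem{MRS} P. A. Markowich, C. Ringhofer and C. Schmeiser, Semiconductor Equations,
Springer, 1990.
\bibitem{PX} Y.-J. Peng and J. Xu, Global well-posedness of the hydrodynamic model for
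two-carrier plasmas, J. Differential Equations 255 (2013).
\bibitem{QW} P. Qu and Y. Wang, Global classical solutions to partially dissipative
hyperbolic systems violating the Kawashima condition, arXiv:1508.02867.
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic
type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Su} C. Sun, Large time existence of Euler-Korteweg equations and two-fluid
Euler-Maxwell equations with vorticity, arXiv:2008.08354.
\bibitem{Ta} T. Tao, Geometric renormalization of large energy wave maps, Journ\'ees
\'Equations aux D\'eriv\'ees Partielles (2004).
\bibitem{Uk} S. Ukai, The incompressible limit and the initial layer of the compressible
Euler equation, J. Math. Kyoto Univ. 26 (1986).
\bibitem{XK} J. Xu and S. Kawashima, The optimal decay estimates for the Euler-Poisson
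two-fluid system, arXiv:1406.4725.
\bibitem{Yo} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, Arch.
Ration. Mech. Anal. 172 (2004).
\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh.
Vychisl. Mat. Mat. Fiz. 3 (1963).
\bibitem{Ze} Y. Zeng, Gas dynamics in thermal nonequilibrium and general hyperbolic
systems with relaxation, Arch. Ration. Mech. Anal. 150 (1999).
\end{thebibliography}
\end{document}
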